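\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\s}{\mathbf{s}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A variational principle without an extension theorem]{A variational principle for graph homomorphisms without an extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a variational principle for graph homomorphisms from $\Z^m$, $m\ge2$, to every bipartite graph of bounded degree in which tori of dimension less than $m$ contract in linear time. Neither symmetry nor a Kirszbraun theorem is assumed. The class contains all median graphs, hence all trees and all lattices $\Z^k$. For $m=2$ it contains all graphs with a linear isoperimetric inequality. In general the boundary values are allowed to fluctuate below the macroscopic scale. For trees they can be fixed and are arbitrary. For regular trees we also show that the limit shape is unique in every dimension and for all boundary data. Examples show that neither the hypothesis on the target nor the fluctuations of the boundary values can be dropped from the general theorem.
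\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large random discrete surface with prescribed boundary values often stays close to a deterministic limit shape. The usual explanation is a variational principle. It expresses the number $Z_n$ of configurations at scale $n$ as
\begin{equation}\label{e_intro}
 \frac1{n^m}\ln Z_n\approx\max_u\int_R\ent(\nabla u(x))\,dx,
\end{equation}
where $u$ runs over the macroscopic profiles with the given boundary values and $\ent$ is the local surface tension. Cohn, Kenyon and Propp \cite{CKP01} proved \eqref{e_intro} for domino tilings, and Sheffield \cite{She05} for a large class of gradient models. We omit the customary minus sign, so our surface tensions are nonnegative and are maximized.

Menz and Tassy \cite{MT} established \eqref{e_intro} for graph homomorphisms from $\Z^m$ to a regular tree, when the boundary data follow finitely many geodesics. They conjectured strict convexity of the surface tension, left the uniqueness of the limit shape open, and proposed to treat general target graphs. Lammers and Tassy \cite{LT24} proved the conjecture, together with a large deviation principle for $\Z$- and $\R$-valued Lipschitz surfaces. For the step from strict convexity to uniqueness they refer to De Silva and Savin \cite{DS10}, who consider real-valued functions in the plane.

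The passage to general targets meets a different obstacle. To bound $Z_n$ from below one has to glue configurations on adjacent boxes. In \cite{MT} this is done with a Kirszbraun theorem, which extends $1$-Lipschitz partial maps to homomorphisms. Krieger, Menz and Tassy \cite{KMT} showed, for the target $\Z$, that no other model-specific input is needed, and they named such an extension theorem as the main difficulty for other models. However, Chandgotia, Pak and Tassy \cite{CPT} proved that it holds exactly for the graphs with a Helly property. It already fails for $\Z^3$: the four neighbors of a site of $\Z^2$ can be sent to $0$, $e_1+e_2$, $e_1+e_3$, $e_2+e_3$, which have no common neighbor.

In this article we replace the extension theorem by a homotopy condition, which we call linear connectivity. We obtain the following results.
\begin{itemize}
\item The variational principle holds, with fluctuating boundary values, for every linearly $(m-1)$-connected target of bounded degree (Theorems~\ref{t_vp} and~\ref{t_profile}). The profiles take values in the asymptotic cone of the target.
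\item For products of regular trees, in particular for $\Z^k$, the surface tension is a function of the gradient alone, as in \eqref{e_intro} (Theorem~\ref{t_products}).
\item For every tree of bounded degree the boundary values can be fixed, and they are arbitrary (Theorem~\ref{t_trees}).
\item For regular trees the limit shape is unique, in all dimensions and for all boundary data. Deviations from it have probability at most $e^{-cn^m}$ (Theorem~\ref{t_shape}).
\end{itemize}
One would like to have \eqref{e_intro} for all targets and all fixed boundary data. Theorem~\ref{t_counter} shows that this is false on both counts. We do not know whether linear connectivity is the weakest usable hypothesis. We prove uniqueness only for regular trees, and the tilings by ribbons and bars pictured in \cite{MT} are not covered.

The main new tool is a patching theorem (Theorem~\ref{t_patch}). Homomorphisms on adjacent boxes that are macroscopically close can be glued, without changing any of them, once the boxes are enlarged by a factor $1+\varepsilon$. The difficulty lies in the hard constraint. Contracting a loop may lengthen it by a large factor, whereas only the factor $1+\varepsilon$ is available. We therefore contract one small loop at a time in each long block, sweep through the block, and induct on the dimension.

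Several ingredients come from earlier work. The homotopies are those of discrete homotopy theory \cite{BKLW01}, and the graph $H^\circ$ below is the graph of homomorphisms $K_2\to H$ from \cite{Doc09}. Links between gluing and the contraction of walks appear in \cite{CM18,GHO}; see also \cite{PS}. Recovering a free energy by blow-up is standard in the calculus of variations. Koteck\'y and Luckhaus \cite{KL14} used it for vector-valued gradient models without hard constraints. Fluctuating boundary values also occur in the large deviation principle for three-dimensional dimers \cite{CSW}. Our uniqueness proof adapts the translation argument of \cite{DS10}.

\subsection*{Overview of the article}
Section~\ref{s_main} contains the setting and the main results. Section~\ref{s_tension} studies the local surface tension, using the patching theorem, which is proved in Section~\ref{s_tools}. Section~\ref{s_unique} shows that the variational problem for a regular tree has at most one solution. Section~\ref{s_proof} contains the proof of the variational principle and the counterexamples.

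\subsection*{Notation}
\begin{itemize}
\item $m\ge2$, and $|x|$ is the $\ell_1$-norm. For a set, $|A|$ is its cardinality or its Lebesgue measure.
\item $H$ is a connected bipartite graph with at least one edge, degrees at most $\Delta$ and graph distance $d$. Its two color classes are called even and odd.
\item $\Hom(\Lambda,H)$ is the set of parity-preserving homomorphisms on $\Lambda\subset\Z^m$. The inner boundary of $\Lambda$ is $\partial\Lambda$.
\item $M(\Lambda,f)$ is the set of $h\in\Hom(\Lambda,H)$ with $h=f$ on $\partial\Lambda$.
\item $A^{(n)}=\{z\in\Z^m:z/n\in A\}$ for $A\subset\R^m$.
\item For an integer $N$, the set $[0,N]$ is a path graph when it is used as a domain of lattice maps. Products of graphs are Cartesian.
\item $\theta(\varepsilon)$ is a quantity that tends to $0$ with $\varepsilon$.
\end{itemize}

\section{The variational principle for general target graphs}\label{s_main}

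Assuming that $H$ is bipartite loses nothing. Any other connected graph, with or without loops, can be replaced by its bipartite double cover.

\subsection{The target graph}
A \emph{map} between graphs sends adjacent vertices to equal or adjacent vertices. A \emph{homotopy in $T$ steps} between two maps $G\to Y$ is a map $G\times[0,T]\to Y$ that restricts to them at the times $0$ and $T$. Maps may pause and homomorphisms may not. The following graph mediates between the two notions.

\begin{definition}[Edge graph]
The vertices of $H^\circ$ are the edges $vw$ of $H$, written with $v$ even. Two distinct edges $vw$ and $v'w'$ are adjacent in $H^\circ$ if $v\sim w'$ and $v'\sim w$.
\end{definition}

In particular, edges with a common endpoint are adjacent. A \emph{torus} is a product of cycles, and its dimension is the number of factors. A point is a torus of dimension $0$. We view a cycle of length $p$ as $[0,p]$ with its ends identified. To \emph{pad} a map on a torus by $P$ is to lengthen each cycle from $p$ to $p+P$ and to compose with $y\mapsto\min(y,p)$.

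\begin{definition}[Linear connectivity]\label{d_conn}
The graph $H$ is linearly $k$-connected if there is an integer $C_0$ with the following property for all $\ell\ge1$. Every map to $H^\circ$ from a torus of dimension at most $k$ with cycles of length at most $\ell$ is, after padding by $C_0\ell$, homotopic to a constant in $C_0\ell$ steps.
\end{definition}

We say that $H$ has a \emph{linear isoperimetric inequality} if every closed walk of length $\ell$ can be reduced to a single backtrack by $O(\ell)$ moves that fix its base point. A move inserts or deletes a backtrack, or replaces a vertex by another common neighbor of its predecessor and its successor. Examples are the Cayley graphs of hyperbolic groups for finite presentations with relators of length four.

\begin{proposition}\label{p_examples}
Median graphs, that is, the $1$-skeleta of $\mathrm{CAT}(0)$ cube complexes, are linearly $k$-connected for all $k$. This includes all finite products of trees. Graphs with a linear isoperimetric inequality are linearly $1$-connected.
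\end{proposition}

\subsection{Asymptotic height profiles}
A graph without symmetry need not have a scaling limit. We therefore fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Except in Theorem~\ref{t_shape}, limits and error terms in $n$ are taken along $\omega$, and ``almost all $n$'' refers to a set in $\omega$. We use two standard facts. First, if each of the statements $P_1(n),P_2(n),\dots$ holds for almost all $n$, then so does $P_{j(n)}(n)$ for some $j(n)\to\infty$. We call this the diagonal principle. Second, an estimate that holds in the limit along every sequence of points holds uniformly, as one sees by choosing the worst point for each $n$.

Fix base points $o_n\in H$. The \emph{asymptotic cone} $X$ consists of the sequences $v_n\in H$ with $d(v_n,o_n)=O(n)$. The distance is $\lim_n d(v_n,w_n)/n$, sequences at distance $0$ are identified, and $[v_n]$ denotes the class of a sequence. The cone of $\Z^k$ is $(\R^k,\ell_1)$. The cone of a tree is a complete $\R$-tree.

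\begin{assumption}
The set $R\subset\R^m$ is bounded, it is the interior of its closure, and $|\partial R|=0$. For sets $R_n\subset\Z^m$ we write $R_n\to R$ if the following holds for every $\eta>0$ and almost all $n$: the set $R_n$ contains every $z$ with $\dist(z/n,R^c)\ge\eta$ and no $z$ with $\dist(z/n,R)\ge\eta$.
\end{assumption}

\begin{definition}[Profiles]
A profile is a $1$-Lipschitz map $u:\overline R\to X$. A boundary profile is a $1$-Lipschitz map $b:\partial R\to X$. Functions $h_n:\Lambda_n\to H$ converge to $u$ if $[h_n(z_n)]=u(\lim z_n/n)$ for all $z_n\in\Lambda_n$. A lift of $u$ is a sequence of functions $u_n:\overline R\to H$ with $[u_n(x_n)]=u(\lim x_n)$ for all $x_n\in\overline R$. The same terms apply to $b$.
\end{definition}

Lifts exist. Indeed, choose representatives of $u$ on an increasing sequence of finite $1/j$-nets. For almost all $n$ their rescaled distances on the $j$-th net are correct up to $1/j$. Use the net with index $j(n)$ given by the diagonal principle, and extend by nearest points. Any two lifts differ uniformly by $o(n)$.

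A \emph{dyadic set} is a finite union of closed dyadic cubes contained in $R$. Fix a lift of $u$. For a dyadic set $U$ put
\begin{align*}
 HP_n(u,U,\eta)&=\{h\in\Hom(U^{(n)},H):d(h(z),u_n(z/n))\le\eta n\text{ for all }z\},\\
 \Ent(u,U,\eta)&=\lim_n n^{-m}\ln|HP_n(u,U,\eta)|,\\
 \Ent(u,U)&=\lim_{\eta\downarrow0}\Ent(u,U,\eta).
\end{align*}
The profile $u$ is \emph{admissible} if $\Ent(u,U)\ne-\infty$ for all $U$. This says that $u$ is a limit of homomorphisms on every compact subset of $R$. Let $\mathcal A(b)$ be the set of admissible profiles that extend $b$.

\begin{definition}[Local surface tension]
Let $Q_j(x)$ be the dyadic cube of side $2^{-j}$ that contains $x$. For admissible $u$ and almost every $x\in R$ set
\[
 \ent_\delta(u,x)=\liminf_{j\to\infty}\frac{\Ent(u,Q_j(x),\delta2^{-j})}{|Q_j(x)|},\qquad
 \ent(u,x)=\lim_{\delta\downarrow0}\ent_\delta(u,x).
\]
The macroscopic entropy of $u$ is $\E(u)=\int_R\ent(u,x)\,dx$.
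\end{definition}

The number $\ent(u,x)$ does not depend on the lift. It depends only on the first-order germ of $u$ at $x$: if $d(u(y),v(y))=o(|y-x|)$, then $\ent(u,x)=\ent(v,x)$. This germ plays the role of the gradient.

\subsection{Main results}
Let $R^j$ be the union of the closed dyadic cubes of side $2^{-j}$ contained in $R$. Let $\pi(x)$ be a point of $\partial R$ nearest to $x$, and let $\hat b_n$ be a lift of $b$. The homomorphisms with fluctuating boundary values form the set $M_n^j(b)$ of all $h\in\Hom((R^j)^{(n)},H)$ with
\[
 d\bigl(h(z),\hat b_n(\pi(z/n))\bigr)\le 2m2^{-j}n\qquad\text{for all }z\in\partial (R^j)^{(n)}.
\]

\begin{theorem}[Variational principle]\label{t_vp}
Let $H$ be linearly $(m-1)$-connected and let $b$ be a boundary profile. Then
\begin{equation}\label{e_vp}
 \lim_{j\to\infty}\lim_n\frac1{n^m}\ln|M_n^j(b)|=\max_{u\in\mathcal A(b)}\E(u).
\end{equation}
The maximum is attained unless $\mathcal A(b)$ is empty, in which case both sides are $-\infty$. If $R_n\to R$ and $b_n:\partial R_n\to H$ converges to $b$, then $\lim_nn^{-m}\ln|M(R_n,b_n)|$ is at most this maximum. Equality holds for some choice of $R_n$ and $b_n$.
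\end{theorem}

As in \cite{MT}, this is deduced from a statement about a single profile.

\begin{theorem}[Profile theorem]\label{t_profile}
Let $H$ be linearly $(m-1)$-connected. For every admissible profile $u$ and every dyadic set $U$,
\[
 \Ent(u,U)=\int_U\ent(u,x)\,dx.
\]
\end{theorem}

Suppose now that $H=\T_1\times\dots\times\T_k$, where the $\T_j$ are regular trees of degree at least $2$. Then $X$ is a product of $\R$-trees with the sum metric. Each component $u_j$ of a profile has almost everywhere a gradient $\nabla u_j\in\R^m$, defined up to sign (Lemma~\ref{l_gradient}). The tuple $\nabla u$ of these gradients lies in
\[
 K=\Bigl\{\s=(s_1,\dots,s_k)\in(\R^m)^k:\ \sum_j|s_{j,i}|\le1\text{ for }i=1,\dots,m\Bigr\}.
\]
Fix two-sided geodesics $\gamma_j:\Z\to\T_j$ and set $\gamma_\s(z)=(\gamma_j(\lfloor s_j\cdot z\rfloor))_{j\le k}$. Let $W_N(\s,\delta)$ be the number of homomorphisms on $[0,N]^m$ that stay within $\delta N$ of $\gamma_\s$.

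\begin{theorem}[Products of regular trees]\label{t_products}
For such $H$ and $\s\in K$,
\begin{equation}\label{e_ents}
 \ent(\s):=\lim_{\delta\downarrow0}\liminf_{N\to\infty}\frac{\ln W_N(\s,\delta)}{N^m}
 =\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac{\ln W_N(\s,\delta)}{N^m}.
\end{equation}
Every profile $u$ is admissible, and $\ent(u,x)=\ent(\nabla u(x))$ almost everywhere.
\end{theorem}

For $H=\Z^k$, the right side of \eqref{e_vp} is thus the maximum of $\int_R\ent(\nabla u)$ over all $1$-Lipschitz extensions $u:\overline R\to(\R^k,\ell_1)$ of $b$.

Following \cite{MT}, by \emph{boundary data} for a tree we mean functions $b_n:\partial R_n\to H$ that preserve parity and are $1$-Lipschitz for $|\cdot|$. If $o_n$ is a value of $b_n$, such data always converge along $\omega$ to a boundary profile.

\begin{theorem}[Fixed boundary values]\label{t_trees}
Let $H$ be any tree of bounded degree. Then every profile is admissible. If $R_n\to R$ and the boundary data $b_n$ converge to $b$, then
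\[
 \lim_n\frac1{n^m}\ln|M(R_n,b_n)|=\max_{u\in\mathcal A(b)}\E(u).
\]
\end{theorem}

In the next theorem all limits are ordinary limits.

\begin{theorem}[Limit shape]\label{t_shape}
Let $H$ be a regular tree of degree at least $2$, let $R_n\to R$, and let $b_n$ be boundary data. Suppose that there are a compact $\R$-tree $\TT$ and a map $b:\partial R\to\TT$, whose image has closed convex hull $\TT$, such that
\[
 \tfrac1n d(b_n(z_n),b_n(z_n'))\to d(b(x),b(x'))\qquad\text{whenever }z_n/n\to x,\ z_n'/n\to x'.
\]
Then $\int_R\ent(\nabla u)$ has exactly one maximizer $u^*$ among the $1$-Lipschitz extensions $u:\overline R\to\TT$ of $b$, and
\[
 \frac1{n^m}\ln|M(R_n,b_n)|\to\int_R\ent(\nabla u^*(x))\,dx.
\]
Moreover, for every $\varepsilon>0$ there is $c>0$ with the following property. For large $n$, a uniformly random $h\in M(R_n,b_n)$ satisfies, with probability at least $1-e^{-cn^m}$,
\begin{equation}\label{e_shape}
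 \Bigl|\tfrac1nd(h(z),b_n(z'))-d(u^*(x),b(x'))\Bigr|\le\varepsilon+|z/n-x|+|z'/n-x'|
\end{equation}
for all $z\in R_n$, $z'\in\partial R_n$, $x\in\overline R$ and $x'\in\partial R$.
\end{theorem}

The hypothesis on $b_n$ only names the limit. Every sequence of boundary data has a subsequence that satisfies it, with $b$ the limit along an ultrafilter. The setting of \cite{MT} corresponds to a tree $\TT$ with finitely many leaves.

\begin{theorem}[The hypotheses cannot be dropped]\label{t_counter}\leavevmode
\begin{enumerate}
\item For every $m\ge2$ there are a bipartite Cayley graph of $\Z$, an admissible profile $u$ and a cube $U$ with $\Ent(u,U)<\int_U\ent(u,x)\,dx$.
\item For every $m\ge2$ there are a linearly $(m-1)$-connected graph and functions $b_n\to b$ on the boundary of $R_n=[0,n]^m$ such that $|M(R_n,b_n)|=1$ although $\max_{\mathcal A(b)}\E>0$. For $m\ge3$ one can take $H=\Z^m$ and $b$ constant.
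\end{enumerate}
\end{theorem}

\section{The local surface tension}\label{s_tension}

We use the following counting bound throughout. If every component of $\Lambda$ meets $\Lambda'\subset\Lambda$, then
\begin{equation}\label{e_count}
 \text{a homomorphism on $\Lambda'$ has at most $\Delta^{|\Lambda\setminus\Lambda'|}$ extensions to $\Lambda$.}
\end{equation}
Moreover, a ball of radius $O(n)$ in $H$ has $e^{O(n)}$ vertices, which is negligible since $m\ge2$. It follows that $\Ent(u,U,\eta)$ is $-\infty$ or lies in $[0,|U|\ln\Delta]$. Hence $0\le\ent_\delta(u,x)\le\ln\Delta$ for admissible $u$.

\subsection{Assembling small cubes}
The next two statements are proved in Section~\ref{s_tools}.

\begin{theorem}[Patching theorem]\label{t_patch}
Let $H$ be linearly $(m-1)$-connected. For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $N\ge1/\delta$ and $N'\ge(1+\varepsilon)N$ be even integers, let $I\subset\Z^m$ be finite, and put
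\[
 B_a=Na+[0,N]^m,\qquad B_a'=N'a+[0,N']^m\qquad(a\in I).
\]
Consider the families $g_a\in\Hom(B_a,H)$, $a\in I$, with $d(g_a,g_{a'})\le\delta N$ on $B_a\cap B_{a'}$. There is an injection from the set of these families to $\Hom(\bigcup_aB_a',H)$ such that the image $h$ of a family satisfies $h(B_a')\supset g_a(B_a)$ for all $a$.
\end{theorem}

\begin{lemma}[Kirszbraun theorem with an error]\label{l_kirsz}
Let $H$ be a tree, $B\subset\Z^m$ a box, $\Lambda_0\subset\Lambda\subset B$, and $r\ge1$ an integer. Let $v:\Lambda\to H$ satisfy $d(v(z),v(z'))\le|z-z'|+r$. Suppose that $v$ is $1$-Lipschitz and preserves parity on $\Lambda_0$. Then some $h\in\Hom(B,H)$ equals $v$ on $\Lambda_0$ and is within $r+1$ of $v$ on $\Lambda$.
\end{lemma}

Patching gives a lower bound for the entropy in terms of small cubes.

\begin{lemma}\label{l_assemble}
Let $H$ be linearly $(m-1)$-connected, $u$ a profile and $U$ a dyadic set. For every small $\varepsilon>0$ there is $\delta>0$ such that for small $r=2^{-j}$
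\[
 \Ent(u,U,C\varepsilon)\ge\sum_{Q\in\mathcal Q}\Ent(u,Q,\delta r)-\theta(r).
\]
Here $\mathcal Q$ is the set of dyadic cubes of side $r$ at distance less than $r$ from $U_\varepsilon=(1+\varepsilon)^{-1}U$, and $C$ depends only on $R$. Only the values of $u$ near $U$ are involved.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_assemble}]
For small $\varepsilon$ and $r\le\varepsilon$ the cubes of $\mathcal Q$ lie in $R$. Write them as $Q_a=ra+\{x\in\R^m:0\le x_i\le r\}$ with $a\in I$. Let $3\delta$ be the constant of Theorem~\ref{t_patch}. Choose even integers $N=rn-O(1)$ and $N'=(1+\varepsilon)rn+O(1)$ such that $N'\ge(1+\varepsilon)N$ and each $Q_a^{(n)}$ contains a translate of $B_a$ by an even vector.

Restrict the elements of $HP_n(u,Q_a,\delta r)$ to this translate and move them to $B_a$. By \eqref{e_count} this loses a factor $e^{O(n^{m-1})}$. On a common face, two of the resulting homomorphisms are within $2\delta rn+o(n)\le3\delta N$ of each other. Hence every family of them can be patched.

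The boxes $B_a'$ cover $U^{(n)}$, and they contain only $\theta(r)n^m$ further sites. A patched homomorphism $h$ takes a value of $g_a$ in $B_a'$. Also $z/n$ is within $O(\varepsilon+r)$ of $Q_a$ for $z\in B_a'$. Therefore $d(h(z),u_n(z/n))\le C\varepsilon n$ on $U^{(n)}$. Restricting to $U^{(n)}$ loses a factor at most $\Delta^{\theta(r)n^m}e^{O(n)}$, and the claim follows.
\end{proof}

\subsection{The local surface tension for trees}

\begin{lemma}\label{l_gradient}
Let $u$ be a Lipschitz map from an open subset of $\R^m$ to an $\R$-tree. For almost every $x$ there is $s=\nabla u(x)\in\R^m$, unique up to sign, with
\begin{equation}\label{e_diff}
 d(u(y),u(y'))=|s\cdot(y-y')|+o(|y-x|+|y'-x|).
\end{equation}
For each point $p$ of the tree, $\nabla d(u(\cdot),p)=\pm\nabla u$ almost everywhere.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_gradient}]
Kirchheim's theorem \cite{Kir94} states that a Lipschitz map into any metric space satisfies \eqref{e_diff} at almost every $x$, with some seminorm in place of $|s\cdot{}|$. This seminorm inherits the four-point condition of the tree. A normed plane is not an $\R$-tree, so the seminorm has rank at most one.

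Suppose also that $d(u(\cdot),p)$ is differentiable at $x$ with gradient $s'$. Clearly $|s'\cdot\xi|\le|s\cdot\xi|$ for all $\xi$. By \eqref{e_diff}, the point $u(x)$ is within $o(t)$ of the midpoint of the geodesic from $u(x-t\xi)$ to $u(x+t\xi)$. From that midpoint, the distance to $p$ increases at unit speed towards at least one end. Hence $|s'\cdot\xi|=|s\cdot\xi|$ for all $\xi$, and $s'=\pm s$.
\end{proof}

Two Lipschitz maps have the same gradient almost everywhere on the set where they agree, as one sees at its density points.

\begin{lemma}\label{l_taut}
Let $H$ be a tree and $u$ an admissible profile. If \eqref{e_diff} holds at $x$ with $|s|_\infty=1$, then $\ent(u,x)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_taut}]
Say $|s_1|=1$. Let $Q\ni x$ be a small dyadic cube of side $r$ and let $h\in HP_n(u,Q,\delta r)$. Each line of $Q^{(n)}$ in direction $e_1$ is mapped to a walk of length $N=rn+O(1)$ whose ends are at distance at least $(1-4\delta)N$. At most $2\delta N$ of its steps lead away from its final vertex, and the other steps are forced. So there are at most $e^{\theta(\delta)N}$ such walks with given ends. The values on the two faces that carry the ends can be chosen in $e^{O(n^{m-1})}$ ways. Thus $\ent_\delta(u,x)\le\theta(\delta)$.
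\end{proof}

\begin{lemma}\label{l_change}
Let $H$ be a tree, $B$ a box with sides $N+O(1)$, and $f\in\Hom(B,H)$. Let $\kappa<1$ and $\lambda=\delta/(1-\kappa)<1/3$. Suppose that all $g$ in a set $\mathcal G\subset\Hom(B,H)$ satisfy
\[
 d(g(z),f(z'))\le\kappa|z-z'|+\delta N\qquad(z\in B,\ z'\in\partial B).
\]
Then $|M(B,f)|\ge|\mathcal G|\,\Delta^{-(2m\lambda+o(1))N^m}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_change}]
Let $B^-$ be the set of sites at distance at least $\lambda N$ from $\partial B$. The function equal to $g$ on $B^-$ and to $f$ on $\partial B$ is $1$-Lipschitz. By Lemma~\ref{l_kirsz} it extends to an element of $M(B,f)$. Now apply \eqref{e_count} to count the distinct restrictions to $B^-$.
\end{proof}

\subsection{The local surface tension for products of regular trees}

\begin{proof}[Proof of Theorem~\ref{t_products}]
\emph{Existence of $\ent(\s)$.} Fix $\varepsilon$ and let $\delta$ be given by Theorem~\ref{t_patch}. Let $N$ be large and even, and let $N'$ be the least even integer above $(1+\varepsilon)N$. Let $\mathcal G$ be a nonempty set of homomorphisms on $[0,N]^m$ that are within $\delta N/3$ of $\gamma_\s$ on the boundary. We claim that
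\begin{equation}\label{e_tiling}
 \liminf_{L\to\infty}L^{-m}\ln W_L(\s,3m\varepsilon)\ge (N')^{-m}\ln|\mathcal G|.
\end{equation}
Each $\T_j$ has automorphisms that shift $\gamma_j$ by any even amount. With them we place on every $B_a$ a copy of $\mathcal G$ whose elements are within $\delta N/3+O(1)$ of $\gamma_\s$ on $\partial B_a$. Patch these copies for $a\in\{0,\dots,\lceil L/N'\rceil-1\}^m$ and restrict to $[0,L]^m$. The results are within $2m\varepsilon L+O(N)$ of $\gamma_\s$. With \eqref{e_count} this gives \eqref{e_tiling}.

Take for $\mathcal G$ the homomorphisms counted by $W_N(\s,\delta/4)$. If $N$ is odd, first restrict them to $[0,N-1]^m$. Let $N\to\infty$ along a sequence that realizes the upper limit, and then let $\varepsilon\to0$. This yields \eqref{e_ents}.

\emph{Admissibility.} Let $u$ be a profile and $U$ a dyadic set. A bounded random point $Z$ of a complete $\R$-tree has a barycenter, and
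\[
 d(\operatorname{bar}Z,\operatorname{bar}Z')\le\mathbb E\,d(Z,Z')
\]
for any two such points \cite{Stu03}. Let $Y$ have a smooth density supported in the unit ball. For small $\rho$ and $x$ near $U$ set $u_j^\rho(x)=\operatorname{bar}u_j(x+\rho Y)$. Then $u^\rho$ is $1$-Lipschitz and within $\rho$ of $u$. The speed of $u_j^\rho$ in direction $e_i$ is at most the continuous function $\mathbb E|\partial_iu_j(x+\rho Y)|$. The sum of these functions over $j$ is at most $1$. So for each dyadic cube $Q$ of side $r$ near $U$ there are numbers $a_{ij}\ge0$ with $\sum_ja_{ij}=1$ and
\[
 d(u_j^\rho(x),u_j^\rho(x'))\le\sum_ia_{ij}|x_i-x_i'|+o(r)\qquad(x,x'\in Q),
\]
where the error is uniform in $Q$.

Distribute the steps in direction $e_i$ among the $k$ factors in these proportions. That is, choose non-decreasing functions $\psi_{ij}:\Z\to\Z$ with $\sum_j\psi_{ij}(t)=t$ and $\psi_{ij}(t)=a_{ij}t+O(1)$. Put $\psi_j(z)=(\psi_{ij}(z_i))_{i\le m}$. A lift of $u^\rho$ satisfies
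\[
 d(u^\rho_{j,n}(z/n),u^\rho_{j,n}(z'/n))\le|\psi_j(z)-\psi_j(z')|+o(r)n\qquad(z,z'\in Q^{(n)}).
\]
Lemma~\ref{l_kirsz} therefore gives homomorphisms $g_j$ into $\T_j$ such that $g_j\circ\psi_j$ is within $o(r)n$ of $u^\rho_{j,n}(\cdot/n)$ on $Q^{(n)}$. Each step of $z$ changes exactly one $\psi_j(z)$, by a unit vector. Hence $(g_j\circ\psi_j)_j$ is a homomorphism into $H$.

Thus, for any $\delta$ and small $r$, we have $\Ent(u^\rho,Q,\delta r)\ge0$ for all these cubes. Lemma~\ref{l_assemble} gives $\Ent(u,U,C\varepsilon+2\rho)\ne-\infty$. Since $\varepsilon$ and $\rho$ are arbitrarily small, $u$ is admissible.

\emph{Identification of $\ent(u,x)$.} Suppose that \eqref{e_diff} holds at $x$ for each $u_j$, with gradient $s_j$. Let $Q\ni x$ be a small dyadic cube of side $r$. Let $y_-$ and $y_+$ be corners of $Q$ at which $s_j\cdot y$ is minimal and maximal. By \eqref{e_diff}, for $y\in Q$ the vertex $u_{j,n}(y)$ is within $o(r)n$ of the point at distance $ns_j\cdot(y-y_-)$ from $u_{j,n}(y_-)$ on a geodesic through $u_{j,n}(y_-)$ and $u_{j,n}(y_+)$. A parity-preserving automorphism of $\T_j$ carries this geodesic to $\gamma_j$. So, after a translation of the domain, we may assume that the lift is within $o(r)n$ of $\gamma_\s$ on $Q^{(n)}$.

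Up to factors $e^{O(n^{m-1})}$, the number $|HP_n(u,Q,\delta r)|$ then lies between $W_N(\s,\delta/2)$ and $W_{N'}(\s,2\delta)$, where $N,N'=rn+O(1)$. By \eqref{e_ents} we conclude that $\ent(u,x)=\ent(\s)$.
\end{proof}

For a single regular tree we have $K=\{s:|s|_\infty\le1\}$. Here we use one result from the literature. Let $Z_N(s)$ be the number of homomorphisms on $[0,N]^m$ with the linear boundary data of \cite{MT}, which stay within $O(1)$ of $\gamma_s$.

\begin{theorem}[Lammers and Tassy \cite{LT24}]\label{t_LT}
For $m\ge2$ and every regular tree of degree at least $2$, the function $s\mapsto\lim_NN^{-m}\ln Z_N(s)$ is strictly concave on $\{|s|_\infty<1\}$.
\end{theorem}

\begin{corollary}\label{c_concave}
For a regular tree, $\ent$ is even, continuous and concave on $K$, and strictly concave in its interior.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{c_concave}]
Let $|s|_\infty<1$. Applying \eqref{e_tiling} to the homomorphisms counted by $Z_N(s)$ gives $\lim_NN^{-m}\ln Z_N(s)\le\ent(s)$. Applying Lemma~\ref{l_change} to those counted by $W_N(s,\delta)$ and letting $\delta\to0$ gives the reverse inequality. So $\ent$ is strictly concave in the interior. By its definition, $\ent$ is even and upper semicontinuous. It is nonnegative because affine profiles are admissible, and it vanishes on $\partial K$ by Lemma~\ref{l_taut}. Hence it is continuous up to the boundary.
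\end{proof}

\section{A homotopy lemma and the patching theorem}\label{s_tools}

\subsection{Examples and the Kirszbraun theorem}

\begin{proof}[Proof of Proposition~\ref{p_examples}]
Suppose that for every vertex $v$ there is an adjacency-preserving map $\rho:H\to H$ with
\begin{equation}\label{e_moor}
 \rho(x)\sim x\ \text{ for all }x,\qquad d(\rho(x),v)=d(x,v)-1\ \text{ for }x\ne v.
\end{equation}
Then $\rho$ induces a map $H^\circ\to H^\circ$ that moves every vertex by at most one step. Its $r$-th iterate sends all edges in the ball of radius $r$ about $v$ to the edge between $v$ and $\rho(v)$. So $H$ is linearly $k$-connected for all $k$.

For median graphs the existence of $\rho$ is well known. We recall the construction and refer to \cite{BC08} for hyperplanes. A vertex $x$ is determined by the set $W(x)$ of hyperplanes that separate it from $v$, and $d(x,y)=|W(x)\triangle W(y)|$. Order the hyperplanes by their distance from $v$, breaking ties arbitrarily. For $x\ne v$, removing the largest element of $W(x)$ gives the set of a neighbor $\rho(x)$ of $x$. Let $\rho(v)$ be any neighbor of $v$. Suppose that $W(y)=W(x)\cup\{w\}$. If $w$ is the largest element, then $\rho(y)=x\sim\rho(x)$. Otherwise $W(\rho(y))=W(\rho(x))\cup\{w\}$. So $\rho$ preserves adjacency.

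For the last assertion, let $(v_iw_i)_i$ be a loop of length $\ell$ in $H^\circ$. Insert the edge $v_{i+1}w_i$ between $v_iw_i$ and $v_{i+1}w_{i+1}$ for each $i$. This gives the sequence of edges of a closed walk of length $2\ell$ in $H$, which we reduce by $O(\ell)$ moves. Each insertion and each move takes $O(1)$ steps of a homotopy of the padded loop. Indeed, repeating an entry, or removing a repetition, shifts the rest of the loop by one place. All other changes replace edges by edges that share an endpoint with them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_kirsz}]
We first recall the classical argument (cf.~\cite{CPT,MT}) that a parity-preserving $1$-Lipschitz map $f$ from a nonempty subset of a finite connected bipartite graph to a tree extends to a homomorphism. For a new vertex $z$, the balls about the points $f(y)$ with radii $d(z,y)$ meet pairwise. Being subtrees, they have a common vertex. If its parity is wrong, it lies strictly inside each ball, and any of its neighbors will do. This defines $f(z)$, and we continue by induction.

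Now attach to each $z\in\Lambda\setminus\Lambda_0$ a pendant path of length $r$ or $r+1$ whose tip has the parity of $v(z)$. Prescribe the value $v(z)$ at that tip and the values of $v$ on $\Lambda_0$. This assignment is $1$-Lipschitz. Extend it and restrict to $B$.
\end{proof}

\subsection{A homotopy lemma}
A \emph{stretch} of a box $B=\prod_i[0,N_i]$ is a map $\varphi$ from $B'=\prod_i[0,N_i']$ onto $B$ that acts in each coordinate by a non-decreasing surjection whose fibers have odd cardinality. Compositions of stretches are stretches. Taking the least point of each fiber gives a parity-preserving section of $\varphi$. A \emph{complex} $\Sigma$ in $B$ is a union of faces of $B$, where $B$ counts as a face. The corresponding complex $\Sigma'$ in $B'$ is mapped onto $\Sigma$ by $\varphi$.

\begin{lemma}[Homotopy lemma]\label{l_homotopy}
Let $H$ be linearly $k$-connected, $j\ge0$ and $0<\varepsilon\le1$. There is an even integer $C$ such that for every $\ell\ge1$, every $j$-dimensional box $B$ has a stretch $\varphi$ with
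\[
 N_i'\le(1+\varepsilon)N_i+C\ell
\]
and the following property. Let $\Sigma$ be a complex in $B$, and let $G$ be a torus with cycles of length at most $\ell$ and $\dim G+\dim\Sigma\le k$. Let $f,g:G\times\Sigma\to H^\circ$ be maps with $d(f,g)\le\ell$ pointwise. Then, after padding $G$ by $C\ell$ and composing with $\varphi$, the maps $f$ and $g$ are homotopic in $C\ell$ steps.
\end{lemma}

It is essential that $\varphi$ does not depend on $\Sigma$, $G$, $f$ or $g$.

\begin{proof}[Proof of Lemma~\ref{l_homotopy}]
We begin with two remarks on paths in a graph $Y$. Paths may pause, and we regard a path of length at most $M$ as a path of length $M$ by pausing at its end. Each of the following operations is realized by a homotopy with fixed endpoints in $O(M)$ steps.
\begin{enumerate}
\item[(a)] Adding or removing pauses, or a subpath $\gamma\gamma^{-1}$, as long as the length stays at most $M$.
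\item[(b)] Inserting a loop $\lambda$ that is freely homotopic to a constant in $T'$ steps, as long as the length stays at most $M-2T'$.
\end{enumerate}
For (a), let $\alpha$ and $\alpha'$ be maps from an interval of length at most $M$ to the domain of a path $\gamma$, with the same values at the ends. Then $\gamma\circ\max(\alpha-t,\min(\alpha',\alpha+t))$, $0\le t\le M$, is a homotopy from $\gamma\circ\alpha$ to $\gamma\circ\alpha'$. This moves pauses and turns $\gamma\gamma^{-1}$ into a pause. For (b), let $\lambda_t$ be the homotopy. Let $\kappa_t$ be the path traced by its base point up to time $t$, extended by a pause to length $T'$. Then $\kappa_t\lambda_t\kappa_t^{-1}$ deforms $\lambda$, up to pauses, into $\kappa_{T'}\kappa_{T'}^{-1}$, and (a) applies.

We now induct on $j$. Paddings and homotopies can always be lengthened, so upper bounds for them suffice. For $j=0$, Definition~\ref{d_conn} contracts $f$ and $g$ to two constants at distance at most $(2C_0+1)\ell$, and we join these by a path.

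For $j\ge1$ write $B=B_1\times[0,N]$. There are complexes $\Sigma_0$, $\Sigma_N$ and $\Sigma_*\subset\Sigma_0\cap\Sigma_N$ in $B_1$ with
\[
 \Sigma=(\Sigma_0\times\{0\})\cup(\Sigma_*\times[0,N])\cup(\Sigma_N\times\{N\}),\qquad\dim\Sigma_*\le\dim\Sigma-1.
\]
Let $C_1$ be the constant for $j-1$ and $\varepsilon/4$. Mark points $0=y_0<y_1<\dots<y_\nu=N$ with gaps at most $\ell$, where $\nu=\lceil N/\ell\rceil$. Whenever we stretch $B_1$ or pad $G$, we pull back all maps constructed so far and keep their names.

\emph{Step 1: rungs.} Apply the induction hypothesis to the slices of $\Sigma$ at the marked points. After one common stretch and padding, we obtain homotopies $\beta_i$ in $T=C_1\ell$ steps from $f$ to $g$ on the slice at $y_i$.

Let $Y$ be the graph of maps $G\times\Sigma_*\to H^\circ$, two maps being adjacent if their pointwise distance is at most $1$. Then $f$ and $g$ define paths $p,q:[0,N]\to Y$. Each $\beta_i$ defines a path of length $T$ from $p(y_i)$ to $q(y_i)$. If $\Sigma_*$ is empty, $Y$ is a point.

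\emph{Step 2: loops.} Consider the loops
\[
 \lambda_i=\beta_i\cdot q[y_i,y_{i+1}]\cdot\beta_{i+1}^{-1}\cdot p[y_i,y_{i+1}]^{-1},
\]
extended by a pause to length $\ell_1=2T+2\ell$. Each of them is a map $(G\times\mathcal C)\times\Sigma_*\to H^\circ$, where $\mathcal C$ is a cycle of length $\ell_1$. It is within $\ell_1$ of the map given by the constant loop at $p(y_i)$. All cycles of $G\times\mathcal C$ have length at most $\ell_1$, and
\[
 \dim(G\times\mathcal C)+\dim\Sigma_*\le k.
\]
So the induction hypothesis applies with $\ell_1$ in place of $\ell$. After a second common stretch and padding, each $\lambda_i$ has length $\ell_1+T'$ and is freely homotopic in $Y$ to a constant in $T'=C_1\ell_1$ steps. Since $(1+\varepsilon/4)^2\le1+\varepsilon$, the sides of $B_1$ obey the required bound.

\emph{Step 3: the stretch in the last direction.} Put $P=2T+\ell_1+3T'$ and $J=\lceil P/(\varepsilon\ell)\rceil$. The numbers $P/\ell$ and $J$ depend only on $C_1$ and $\varepsilon$. Group the marked intervals into blocks of $J$ consecutive ones, the last block being possibly shorter. Stretch each block by pausing $T$ steps at its start and $P-T$ steps at its end. Both numbers are even. In total this adds at most
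\[
 P\Bigl(\frac N{J\ell}+2\Bigr)\le\varepsilon N+2P
\]
to the length $N$.

\emph{Step 4: the sweep.} Consider a block $[y_a,y_c]$. Its stretched length is $M=y_c-y_a+P$, which is $O(\ell)$. For $a\le i\le c$ define the following path from $q(y_a)$ to $q(y_c)$:
\[
 V_i=q[y_a,y_i]\cdot\beta_i^{-1}\cdot p[y_i,y_c]\cdot\beta_c.
\]
We start from the stretched path $p$. During the first $T$ steps its two ends move along $\beta_a$ and $\beta_c$, and the pauses unroll behind them. Explicitly, at time $t$ the initial pause is replaced by $y\mapsto\beta_a(\max(t-y,0))$ and the final pause by $y\mapsto\beta_c(\min(y,t))$. At time $T$ we have reached $V_a$. Adjacent blocks agree at their common end throughout. On the two end slices of $\Sigma$ we run the homotopies $\beta_0$ and $\beta_\nu$, which are defined on all of $G\times\Sigma_0$ and $G\times\Sigma_N$.

From now on the ends of all blocks, and the two end slices, stay fixed. Insert $\lambda_i$ into $V_i$ at the point $p(y_i)$. The choice of $P$ leaves room for this by (b). Then cancel $\beta_i^{-1}\beta_i$ and $p[y_i,y_{i+1}]^{-1}p[y_i,y_{i+1}]$ by (a). The result is $V_{i+1}$. After at most $J$ such operations we reach $V_c=q[y_a,y_c]\beta_c^{-1}\beta_c$. By (a) this can be deformed into the stretched path $q$. All blocks are treated in parallel, so the total time is $T+O(JM)=O(\ell)$.
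\end{proof}

\subsection{Patching homomorphisms}

\begin{proof}[Proof of Theorem~\ref{t_patch}]
We first pass from $H$ to $H^\circ$. For $z\in B_a$ let $z^+=z+e_1$ if this site lies in $B_a$, and $z^+=z-e_1$ otherwise. Let $g_a^\circ(z)$ be the edge between $g_a(z)$ and $g_a(z^+)$. Since $z\mapsto z^+$ preserves adjacency, $g_a^\circ$ is a map $B_a\to H^\circ$. On common faces these maps are within $\ell_0=\lceil\delta N\rceil+2\le4\delta N$ of each other. Conversely, a map $F$ from a subset of $\Z^m$ to $H^\circ$ yields a homomorphism into $H$: send $z$ to the endpoint of $F(z)$ that has the parity of $z$.

Choose $\varepsilon'\le1$ with $(1+\varepsilon')^{2^m}\le1+\varepsilon/2$. Let $C$ be the constant of Lemma~\ref{l_homotopy} for $j=m$, $k=m-1$ and $\varepsilon'$. Divide the boxes into $2^m$ classes according to $a$ modulo $2$. Boxes of one class are disjoint. We add one class per round.

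In each round all boxes are stretched in the same way, so that they still form a grid. All maps, including the $g_a^\circ$, are pulled back and keep their names. Before round $c=0,1,\dots$ we have a map $F$ on the union of the boxes of the earlier classes. It is within $\ell_c$ of every $g_a^\circ$ wherever both are defined.

Consider a box of the current class, with index $a$. It meets the domain of $F$ in a complex $\Sigma$ of dimension at most $m-1$. Apply Lemma~\ref{l_homotopy} with $\ell=\ell_c$ and with $G$ a point. We obtain a stretch $\varphi:B'\to B$, common to all boxes, and a homotopy
\[
 \Gamma:\Sigma'\times[0,T]\to H^\circ,\qquad T=C\ell_c,
\]
from $F\circ\varphi$ to $g_a^\circ\circ\varphi$. Extend $\Gamma$ to $B'\times\{T\}$ by $g_a^\circ\circ\varphi$.

Let $\chi:B''\to B'$ be the stretch that pauses $T$ steps at both ends of every coordinate. Put $t(x)=\min(T,\dist_\infty(x,\Sigma''))$, and define $F$ on the new box $B''$ by
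\[
 F(x)=\Gamma(\chi(x),t(x)).
\]
If $t(x)<T$, then $\chi(x)\in\Sigma'$, so this is well defined. The function $t$ changes by at most $1$ along an edge, and it changes only along edges on which $\chi$ pauses. Hence $F$ is a map. On $\Sigma''$ it agrees with the pull-back of the old $F$. On the central copy of $B'$ in $B''$ it equals $g_a^\circ\circ\varphi$. Everywhere on $B''$ it is within $T$ of the pull-back of $g_a^\circ$. So we may take $\ell_{c+1}=\ell_0+C\ell_c$.

Round $c$ multiplies the sides of the boxes by at most $1+\varepsilon'$ and adds at most $3C\ell_c$. Since $\ell_c=O(\delta N)$, the final sides are at most $(1+\varepsilon)N$ if $\delta$ is small. They are even, so one more stretch makes them equal to $N'$.

Stretches have parity-preserving sections, and $T$ is even. Hence there are parity-preserving injections $\iota_a:B_a\to B_a'$, independent of the family $(g_a)$, such that $F\circ\iota_a$ is the original map $g_a^\circ$. The homomorphism $h$ obtained from $F$ satisfies $h\circ\iota_a=g_a$. This gives both the injectivity and the inclusion $h(B_a')\supset g_a(B_a)$.
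\end{proof}

\section{Uniqueness of the maximizer}\label{s_unique}

This section is independent of the variational principle. Strict concavity does not give uniqueness directly, for two reasons: the surface tension vanishes on the faces of the cube of slopes, and the target is not a linear space. We reduce the problem to a scalar one. Then we compare with translates, as De Silva and Savin \cite{DS10} did in the plane.

\begin{theorem}\label{t_unique}
Let $\sigma$ be even, continuous and concave on $\{|s|_\infty\le1\}$, and strictly concave in the interior. Then $I(u)=\int_R\sigma(\nabla u)$ has at most one maximizer among the $1$-Lipschitz maps from $\overline R$ to an $\R$-tree with given values on $\partial R$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t_unique}]
Let $u$ and $v$ be maximizers and put $D=d(u,v)$. Suppose that $\max D=2c>0$. Let $\Omega=\{D>0\}\subset R$.

\emph{Step 1: scalar coordinates.} For $x_0\in\Omega$ let $B(x_0)\subset\Omega$ be the open ball of radius $D(x_0)/4$. Let $p$ be the midpoint of $u(x_0)$ and $v(x_0)$. For $x,x'\in B(x_0)$ the geodesic from $v(x)$ to $u(x')$ passes through $p$. On $B(x_0)$ put $\alpha=d(u,p)$ and $\beta=-d(v,p)$. Then
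\[
 d(v(x),u(x'))=\alpha(x')-\beta(x).
\]
We call this the chart at $x_0$.

For a function $\tau$ with $0\le\tau\le D$, let $w_\tau(x)$ be the point at distance $\tau(x)$ from $v(x)$ on the geodesic to $u(x)$. In a chart, $\zeta=\beta+\tau$ is the signed distance from $p$ to $w_\tau$. If $w_\tau$ is $1$-Lipschitz, then so is $\zeta$ in every chart.

Conversely, suppose that for each $x_0\in\Omega$ the function $\zeta$ of the chart at $x_0$ is $1$-Lipschitz near $x_0$. For $x$ and $x'$ in this chart there are three cases. Either $d(w_\tau(x),w_\tau(x'))=|\zeta(x)-\zeta(x')|$, or both points lie on the geodesic from $v(x)$ to $v(x')$, or both lie on the geodesic from $u(x)$ to $u(x')$. So $w_\tau$ is locally $1$-Lipschitz in $\Omega$. It is continuous and equals $v$ off $\Omega$. Hence it is $1$-Lipschitz on $\overline R$.

It follows that the set $\mathcal K$ of all $\tau$ for which $w_\tau$ is $1$-Lipschitz is closed under averages. For $\tau\in\mathcal K$, Lemma~\ref{l_gradient} gives $\nabla w_\tau=\pm\nabla(\beta+\tau)$ almost everywhere in each chart.

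\emph{Step 2: translations.} Let $|y|<c/16$. Define
\[
 \tau_y(x)=\bigl(d(v(x),u(x+y))-c\bigr)_+\quad\text{if }D(x)>c/2,
\]
and $\tau_y(x)=0$ for all other $x\in\R^m$. Put $\tau_y'(x)=D(x)-\tau_y(x-y)$. Both functions lie between $0$ and $D$, and $\tau_y$ vanishes where $D\le c-|y|$. Near $x_0$, in the chart at $x_0$, we have
\[
 \beta+\tau_y=\max(\beta,\alpha(\cdot+y)-c),\qquad \beta+\tau_y'=\min(\alpha,\beta(\cdot-y)+c),
\]
provided that $D(x_0)>3c/4$. If $D(x_0)\le 3c/4$, these functions equal $\beta$ and $\alpha$ near $x_0$. So $\tau_y,\tau_y'\in\mathcal K$.

Let $O=\{\tau_y>0\}$. The map $w_{\tau_y}$ has gradient $\pm\nabla u(\cdot+y)$ on $O$ and equals $v$ elsewhere. The map $w_{\tau_y'}$ has gradient $\pm\nabla v(\cdot-y)$ on $O+y$ and equals $u$ elsewhere. Therefore
\[
 I(w_{\tau_y})+I(w_{\tau_y'})=I(v)+I(u),
\]
and both maps are maximizers.

\emph{Step 3: averaging.} Let $Y$ be uniform on $\{|y|<c/16\}$, and put $\bar\tau=\frac12\mathbb E(\tau_Y+\tau_Y')\in\mathcal K$. Jensen's inequality, applied in the charts, gives
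\[
 \sigma(\nabla w_{\bar\tau})\ge\tfrac12\mathbb E\bigl[\sigma(\nabla w_{\tau_Y})+\sigma(\nabla w_{\tau_Y'})\bigr]\qquad\text{almost everywhere.}
\]
The integral of the right side is the maximum of $I$. So equality holds almost everywhere.

Let $x_0$ be a point of largest Euclidean norm in the compact set $\{D=2c\}$, and work in its chart. For $x$ near $x_0$ we have $\beta+\tau_y=\alpha(\cdot+y)-c$ and $\beta+\tau_y'=\beta(\cdot-y)+c$ for all $y$. Hence, for almost every such $x$, equality holds in Jensen's inequality for the measure
\[
 \mu=\tfrac12\operatorname{law}(\nabla\alpha(x+Y))+\tfrac12\operatorname{law}(\nabla\beta(x-Y)).
\]
If the mean of $\mu$ is in the interior of the cube, strict concavity forces $\mu$ to be a point mass. If the mean is on a face, then $\mu$ is carried by that face. In both cases some coordinate $s_i$ is constant $\mu$-almost surely.

Thus $\partial_i\alpha=\partial_i\beta$ almost everywhere on the ball of radius $c/16$ about $x$, which contains $x_0$. So $D=\alpha-\beta$ is constant on a segment that has $x_0$ in its interior. This contradicts the choice of $x_0$.
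\end{proof}

\section{Proof of the variational principle}\label{s_proof}

\subsection{The profile theorem}

\begin{proof}[Proof of Theorem~\ref{t_profile}]
We first overestimate the number of homomorphisms. This part holds for every $H$. Fix $\delta,\varepsilon>0$. By the definition of $\ent_\delta$ and Lebesgue's differentiation theorem, almost every point of $U$ lies in a dyadic cube $Q\subset U$, of some side $r_Q$, with
\[
 \Ent(u,Q,\delta r_Q)\le\int_Q\ent_\delta(u,x)\,dx+\varepsilon|Q|.
\]
The maximal cubes with this property have disjoint interiors. Choose finitely many of them that cover $U$ up to measure $\varepsilon$. If $\eta\le\delta r_Q$ for all chosen cubes, then restriction to the cubes and \eqref{e_count} give
\[
 \Ent(u,U,\eta)\le\sum_Q\Ent(u,Q,\delta r_Q)+\varepsilon\ln\Delta\le\int_U\ent_\delta(u,x)\,dx+\varepsilon(|U|+\ln\Delta).
\]
Letting $\eta$, $\varepsilon$ and $\delta$ tend to $0$ in this order, we obtain
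\begin{equation}\label{e_upper}
 \Ent(u,U)\le\int_U\ent(u,x)\,dx.
\end{equation}

To underestimate, we use Lemma~\ref{l_assemble}. Since $u$ is admissible, all terms in its sum are nonnegative. Hence
\[
 \Ent(u,U,C\varepsilon)\ge\int_{U_\varepsilon}\frac{\Ent(u,Q_j(x),\delta2^{-j})}{|Q_j(x)|}\,dx-\theta(2^{-j}).
\]
Fatou's lemma and $\ent_\delta\ge\ent$ give $\Ent(u,U,C\varepsilon)\ge\int_{U_\varepsilon}\ent(u,x)\,dx$. The integrand is bounded and $|U_\varepsilon\triangle U|\to0$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Fluctuating and fixed boundary values}
The set of profiles need not be compact. The following pigeonhole argument replaces compactness.

\begin{lemma}\label{l_pigeon}
Let $R_n\to R$ and $b_n\to b$, and let $A_n\subset M(R_n,b_n)$ be nonempty for almost all $n$. Then there are $h_n\in A_n$ that converge to a profile $u\in\mathcal A(b)$ with
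\[
 \lim_nn^{-m}\ln|A_n|\le\E(u).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_pigeon}]
The set $\Gamma_n=R_n\cap\lfloor n^{3/4}\rfloor\Z^m$ has $O(n^{m/4})$ sites. At each of them the elements of $A_n$ take $e^{O(n)}$ values. Since $1+m/4<m$, there is a subset $A_n'$ with $|A_n'|\ge e^{-o(n^m)}|A_n|$ whose elements agree on $\Gamma_n$. Pick $h_n\in A_n'$.

A lattice geodesic between two sites of $R_n$ either stays in $R_n$ or has a first and a last visit to $\partial R_n$. As $b$ is $1$-Lipschitz, this gives $d(h_n(z),h_n(z'))\le|z-z'|+o(n)$. So $h_n$ converges to a profile $u$, which is admissible. It extends $b$, because every point of $\partial R$ is a limit of points of $\partial R_n/n$.

On a dyadic set $U$, all elements of $A_n'$ are within $O(n^{3/4})$ of $h_n$. By \eqref{e_count} and \eqref{e_upper},
\[
 \lim_nn^{-m}\ln|A_n|\le\Ent(u,U)+|R\setminus U|\ln\Delta\le\E(u)+|R\setminus U|\ln\Delta.
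\]
Now let $U$ exhaust $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_vp}]
Put $L_j=\lim_nn^{-m}\ln|M_n^j(b)|$, and let $u\in\mathcal A(b)$. If $z\in\partial(R^j)^{(n)}$, then $z/n$ is within $m2^{-j}+1/n$ of $\partial R$. So $HP_n(u,R^j,\eta)\subset M_n^j(b)$ for small $\eta$ and almost all $n$. Theorem~\ref{t_profile} gives $L_j\ge\int_{R^j}\ent(u,x)\,dx$. Therefore
\[
 \liminf_jL_j\ge\sup_{\mathcal A(b)}\E.
\]

Conversely, suppose that $L=\limsup_jL_j\ne-\infty$. For fixed $j$, the set $\partial(R^j)^{(n)}$ is covered by the boundaries of finitely many boxes. These are connected and have $O(n^{m-1})$ sites. So the elements of $M_n^j(b)$ have $e^{O(n^{m-1})}$ different boundary values, and the most frequent one already accounts for $L_j$. By the diagonal principle we can choose $j(n)\to\infty$ and such boundary values $b_n$ on $R_n=(R^{j(n)})^{(n)}$ with
\[
 \lim_nn^{-m}\ln|M(R_n,b_n)|=L.
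\]
By construction $R_n\to R$ and $b_n\to b$. Lemma~\ref{l_pigeon} yields $u\in\mathcal A(b)$ with $\E(u)\ge L$. This proves \eqref{e_vp}, the existence of a maximizer, and equality for this choice of $R_n$ and $b_n$. The upper bound for every other choice is Lemma~\ref{l_pigeon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_trees}]
Lemma~\ref{l_kirsz}, applied to a lift with $r=o(n)$, shows that every profile is admissible. In view of Theorem~\ref{t_vp}, it remains to prove that $\lim_nn^{-m}\ln|M(R_n,b_n)|\ge\E(u)$ for each profile $u$ that extends $b$.

Let $v=b_n$ on $\Lambda_0=\partial R_n$, and let $v(z)=u_n(z/n)$ at the other sites of $R_n\cap R^{(n)}$. These functions converge to $u$. So Lemma~\ref{l_kirsz} applies with $r=o(n)$. It gives $h_n\in M(R_n,b_n)$ within $o(n)$ of $v$. For $Q=Q_j(x)\subset R$ put
\[
 e_j(x)=\frac1{|Q|}\lim_nn^{-m}\ln|M(Q^{(n)},h_n)|\ge0.
\]
We may change $h_n$ independently in the interiors of the boxes $Q^{(n)}$. Hence
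\[
 \lim_nn^{-m}\ln|M(R_n,b_n)|\ge\int_{R^j}e_j(x)\,dx.
\]
By Fatou's lemma it suffices to show that $\liminf_je_j(x)\ge\ent(u,x)$ whenever \eqref{e_diff} holds at $x$. If $|s|_\infty=1$, this follows from Lemma~\ref{l_taut}. Let $\kappa=|s|_\infty<1$. For small $r=2^{-j}$ and almost all $n$, every $g\in HP_n(u,Q,\delta r)$ satisfies
\[
 d(g(z),h_n(z'))\le\kappa|z-z'|+2\delta rn\qquad(z,z'\in Q^{(n)}).
\]
Lemma~\ref{l_change} gives $\liminf_je_j(x)\ge\ent_\delta(u,x)-\theta(\delta)$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_shape}]
Fix any $\omega$ and let $o_n$ be a value of $b_n$. Then $b_n$ converges to a boundary profile with the same mutual distances as $b$. An isometry between subsets of complete $\R$-trees extends to their closed convex hulls. So we may regard $\TT$ as a subtree of $X$, and then $b_n\to b$.

By Theorems~\ref{t_products} and~\ref{t_trees}, $\lim_nn^{-m}\ln|M(R_n,b_n)|$ is the maximum of $\int_R\ent(\nabla u)$ over the $1$-Lipschitz extensions $u:\overline R\to X$ of $b$. By Corollary~\ref{c_concave} and Theorem~\ref{t_unique}, the maximizer $u^*$ is unique.

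Compose $u^*$ with the nearest-point projection onto $\TT$. The composition is $1$-Lipschitz. It agrees with $u^*$ where $u^*\in\TT$, and it is locally constant elsewhere. Since $\ent$ is even and concave, it is largest at $0$. So the composition is also a maximizer, and $u^*$ takes its values in $\TT$. Thus $u^*$ and the maximum do not depend on $\omega$, and the ordinary limit exists.

Let $A_n$ be the set of $h\in M(R_n,b_n)$ that violate \eqref{e_shape}. If no $c$ works, then $|A_n|\ge e^{-o(n^m)}|M(R_n,b_n)|$ along an infinite set of $n$. Choose $\omega$ to contain this set. Lemma~\ref{l_pigeon} gives $h_n\in A_n$ that converge to a maximizer, which must be $u^*$. Then $h_n$ satisfies \eqref{e_shape} for almost all $n$, a contradiction.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{t_counter}]
(1) Let $q\ge4$ be even, and let $H$ be the Cayley graph of $\Z$ with generators $\pm1\pm q$. Its cone is $\R$ with the metric $|\cdot|/(q+1)$. In a closed walk of length four, the steps $\pm1$ and the steps $\pm q$ cancel separately. So the homomorphisms from a box to $H$ are exactly the functions $a+qa'$, where $a$ and $a'$ are homomorphisms into $\Z$. The pair is unique once $a'$ is fixed at one site. The idea is that the cone does not see the second height function.

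Let $\sigma$ be the surface tension of the target $\Z$. Let $U=\{|x|_\infty\le1\}$, let $R$ be a larger cube, and put
\[
 u(x)=(1+q)\max(x_1+\dots+x_m,\ x_1/2).
\]
Taking $a=a'$ shows that $u$ is admissible. At a point near which $u$ is affine, counting pairs $(a,a')$ close to affine functions gives
\begin{equation}\label{e_hidden}
 \ent(u,x)\ge\max\{\sigma(s)+\sigma(s'):|s|_\infty,|s'|_\infty\le1,\ s+qs'=\nabla u(x)\}.
\end{equation}

For an upper bound on $\Ent(u,U)$, choose $\eta_n\to0$ such that the sets $HP_n(u,U,\eta_n)$ have entropy $\Ent(u,U)$. Normalize $a'(0)=0$ and apply the pigeonhole argument of Lemma~\ref{l_pigeon} to the pairs $(a,a')$. It yields $1$-Lipschitz functions $g,g':U\to\R$ with $g+qg'=u$. Extend them to $\overline R$ and apply \eqref{e_upper} for the target $\Z$ to each. This gives
\[
 \Ent(u,U)\le\int_U\bigl(\sigma(\nabla g)+\sigma(\nabla g')\bigr).
\]

Suppose that $\Ent(u,U)\ge\int_U\ent(u,x)\,dx$. Then $(\nabla g,\nabla g')$ attains the maximum in \eqref{e_hidden} almost everywhere. Where $x_1+\dots+x_m>x_1/2$, the constraint forces $\nabla g=(1,\dots,1)$. On the other side, $\nabla g$ equals the maximizer $s_q$ of
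\[
 s\mapsto\sigma(s)+\sigma\bigl(e_1/2+(e_1/2-s)/q\bigr).
\]
By Corollary~\ref{c_concave} this maximizer is unique, and $s_q\to0$ as $q\to\infty$. The vector $\xi=2e_1-e_2$ is tangent to the hyperplane between the two regions. Continuity of $g$ gives $s_q\cdot\xi=(1,\dots,1)\cdot\xi=1$. This is false for large $q$.

(2) Let $m\ge3$ and $H=\Z^m$, and let $b_n(z)\in\{0,1\}^m$ be the reduction of $z$ modulo $2$. We use the known rigidity of this pattern; compare the frozen colorings in \cite{ABCMS21}. Let $h\in M(R_n,b_n)$. Its reduction $\bar h$ modulo $2$ is a homomorphism into the cube $\{0,1\}^m$. Since $m\ge3$, a vertex of the cube is the only common neighbor of its $m$ neighbors. By induction in lexicographic order, $\bar h(z)=z\bmod2$ for all $z$. So a step in direction $e_i$ changes only the $i$-th coordinate of $h$. Hence $h$ is determined by its boundary values, and $|M(R_n,b_n)|=1$. On the other hand, $b$ is constant. We have $\ent(0)\ge\frac12\ln(2m)$, as one sees by sending all even sites to the origin.

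For any $m\ge2$, take instead the ladder $\Z\times[0,1]$. Replace each vertex of its upper rail by two copies, joining copies of adjacent vertices. The maps \eqref{e_moor} for the ladder, composed with the projection onto the ladder and with a section through $v$, satisfy \eqref{e_moor} for the new graph. So it is linearly $(m-1)$-connected. Let $b_n(z)$ be the vertex of the lower rail at position $z_1+((z_2+\dots+z_m)\bmod2)$. Two vertices of the lower rail are joined by a unique geodesic. So every line in direction $e_1$ is forced, and $|M(R_n,b_n)|=1$. Yet the profile $u(x)=x_1$ has $\ent(u,x)\ge\ln2$, because it is also approximated on the upper rail, where each site has two choices.
\end{proof}

\end{document}
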